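# Directed polymer in a random medium of dimension 1+d: exact multifractal spectrum at the transition and stable laws in the delocalized phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the end-point weights $w_L(x)$ of the directed polymer with Gaussian site disorder in dimension $1+d$, $d\ge3$, through the moments $Y_q(L)=\sum_x w_L(x)^q$. Let $p$ be the tail exponent of the normalized partition function. For every temperature $T\ge T_c$ we prove that the typical and averaged exponents both equal $d(q-1)/2$ for $0<q\le p$. For $q\ge p$ they are $\tau(q)=\frac d2 q(1-1/p)$ and $\tilde\tau(q)=\frac d2(p-1)$. At $T_c$, where $p=1+2/d$, the spectrum is explicit, and the largest weight is $L^{-d/(d+2)+o(1)}$. For $T>T_c$ and $q>p$ we find the orders of magnitude up to constants, and prove that $Y_q/Y_q^{typ}$ converges to a one-sided stable law of index $p/q$.

## I. Introduction

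At Anderson transitions, typical and averaged inverse participation ratios scale with different exponents. Evers and Mirlin [2] traced this to a scale-invariant distribution with a power-law tail. Monthus and Garel [1] found the same behavior in simulations of the directed polymer in dimension $1+3$. They worked at the temperature $T_2$ where the second moment of the partition function starts to diverge, which they identified with $T_c$.

It is now known that $T_c<T_2$ [3,4]. Junk and Lacoin proved that weak disorder still holds at $T_c$ [4], and that the partition function has a power tail with an exponent $p$ that equals $1+2/d$ at $T_c$ [4,5]. The closest results on the weights are local limit theorems, due to Junk [6] and, for the whole phase, to Junk and Lacoin [7]. They control the moments of order $q<p$, and so give upper bounds on the higher ones. Junk [6, Sec. 1.6.4] conjectured the rate $L^{-\frac d2(1-1/p)+o(1)}$ for the largest weight. The critical moments of the total partition function and the near-critical free energy are studied in [8].

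In this paper we treat the range $q\ge p$, where multifractality appears. We determine the typical and averaged spectra for all $T\ge T_c$, which proves Junk's conjectured rate, including at $T_c$. For $T>T_c$ we also identify the limit law in the Evers–Mirlin scenario. At $T_c$ itself we obtain the tail exponent of the distribution, but not the limit law.

Section II defines the model and lists the known results that we use. Sections III, IV and V treat the generalized exponents, the singularity spectrum and the probability distributions. Section VI compares the results with the data of [1], and Section VII concludes.

## II. Model and observables

### A. Model definition

Let $d\ge3$. Let $\omega_{k,x}$, for $k\ge1$ and $x\in\mathbb Z^d$, be independent standard Gaussian variables. With $\beta=1/T$, set $\xi_{k,x}=e^{\beta\omega_{k,x}-\beta^2/2}$. The normalized partition function from $(j,y)$ to $(k,x)$ is defined by $Z_{j,j}(y,x)=1_{x=y}$ and

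$$Z_{j,k+1}(y,x)=\frac{\xi_{k+1,x}}{2d}\sum_{|z-x|=1}Z_{j,k}(y,z),$$

where $|\cdot|$ is the $\ell^1$ distance. Its mean is the simple random walk kernel $g_{k-j}(x-y)$. We write

$$Z_L(x)=Z_{0,L}(0,x),\qquad W_L=\sum_xZ_L(x),\qquad w_L(x)=Z_L(x)/W_L .$$

The energies sit on sites, as in [3–8], whereas in [1] they sit on bonds. All our theorems concern the site model.

There is $\beta_c\in(0,\infty)$ such that $W_L\to W_\infty>0$ almost surely if and only if $\beta\le\beta_c$ [4]. Put

$$p=\sup\{r:\ \sup_L\mathbb E W_L^r<\infty\},\qquad \kappa=\tfrac d2(p-1).$$

The map $\beta\mapsto p$ is a decreasing bijection from $(0,\beta_c]$ onto $[1+2/d,\infty)$ [8, Prop. 1.1], and $p=2$ at $T_2$ [5]. Thus $\kappa\ge1$, with equality exactly at $\beta_c$. **Throughout, $0<\beta\le\beta_c$.**

### B. Multifractal observables

For $q>0$ and $\alpha>0$ we consider

$$Y_q(L)=\sum_xw_L(x)^q,\qquad Y_q^{typ}(L)=e^{\mathbb E\ln Y_q(L)},\qquad N_L(\alpha)=\#\{x:w_L(x)\ge L^{-\alpha}\},$$

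and $w_L^{\max}=\max_xw_L(x)$.

We write $\|X\|_r=(\mathbb E|X|^r)^{1/r}$ for random variables and $|f|_q$ for $\ell^q$ norms on the lattice. The layers $k\le t$ generate the $\sigma$-field $\mathcal F_t$. Constants $c,C>0$ may depend on $d$, $\beta$ and on fixed exponents, and $\asymp$ denotes equality up to such constants. The length $L$ is always large.

### C. Known results used below

**(A) Tails** [5, Thm. 2.1]. For $u\ge1$,

$$\mathbb P(W_\infty>u)\asymp\mathbb P(\sup_kW_k>u)\asymp\mathbb P(\sup_{k,x}Z_k(x)>u)\asymp u^{-p}.$$

**(B) Point-to-point moments** [7, Thm. 1 and its corollary]. For $1\le r<p$ and $k\ge1$,

$$\|Z_k(x)\|_r\le Ck^{-d/2}e^{-|x|^2/(Ck)}.$$

**(C) Ehrhard's inequality** [9]. Let $F$ be a convex function of finitely many independent standard Gaussians, and let $\Phi$ be the normal distribution function. Then $\psi(t)=\Phi^{-1}(\mathbb P(F\le t))$ is concave.

Sums, maxima and positive powers preserve log-convexity. Hence (C) applies to $\ln W_L$, and to the logarithm of any $\ell^q$ norm of a finite family of partition functions.

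**(D) Martingales.** For martingale differences $\Delta_i$ and $1<s\le\min(r,2)$, the inequalities of Burkholder and Minkowski give

$$\Big\|\sum_i\Delta_i\Big\|_r^s\le C\sum_i\|\Delta_i\|_r^s .$$

The following consequence of (C) is due to Paouris and Valettas [10]. Liu and Xie [11] applied it to polymers.

**Lemma 1.** *Let $(F_L)$ be a tight sequence of convex Gaussian functionals. There is $t_0$ such that $\mathbb P(F_L\le-t_0-t)\le\Phi(-t/2t_0)$ for all $L$ and all $t\ge0$. In particular, $\sup_L\mathbb EW_L^{-k}<\infty$ for every $k>0$.*

*Proof.* By tightness, choose $t_0$ with $\psi_L(-t_0)\le0$ and $\psi_L(t_0)\ge1$ for all $L$. Concavity gives $\psi_L(-t_0-t)\le-t/2t_0$. For the last claim take $F_L=\ln W_L$. ∎

## III. Results for the generalized exponents $\tau(q)$ and $\tilde\tau(q)$

**Theorem 1.** *For every $q>0$,*

$$\frac{\ln Y_q(L)}{\ln L}\to-\tau(q)\ \text{ in probability and in mean},\qquad \frac{\ln\mathbb EY_q(L)}{\ln L}\to-\tilde\tau(q),$$

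*where*

$$\tau(q)=\tilde\tau(q)=\tfrac d2(q-1)\quad(q\le p),\qquad\qquad \tau(q)=\frac{\kappa q}{p},\quad\tilde\tau(q)=\kappa\quad(q\ge p).$$

*In particular, at $\beta_c$ one has $\tau(q)=dq/(d+2)$ and $\tilde\tau(q)=1$ for all $q\ge1+2/d$.*

*Proof.* By (B), Lemma 1 and Hölder's inequality,

$$\|w_L(x)\|_r\le CL^{-d/2}e^{-|x|^2/(CL)}\qquad(1\le r<p).\tag{1}$$

We sum over $x$, using Jensen's inequality when $r<1$, and get

$$\mathbb EY_r(L)\le CL^{-\frac d2(r-1)}\qquad(0<r<p).\tag{2}$$

For $q\ge p$ and $r<p$ we have $Y_q\le Y_r^{q/r}$ and $Y_q\le Y_r$. Letting $r\uparrow p$ and using Markov's inequality gives all the upper bounds on $Y_q$ and $\mathbb EY_q$.

For the lower bounds, insert Theorem 2 below into $Y_q\ge L^{-q\alpha}N_L(\alpha)$. For $q\le p$, let $\alpha\uparrow d/2$. For $q\ge p$, let $\alpha\downarrow\kappa/p$ for the typical value and $\alpha\downarrow0$ for the average. The proof of Theorem 2 uses (1) and (2), but not Theorem 1.

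Finally, $w_L$ is supported on at most $(2L+1)^d$ sites. Hence $|\ln Y_q|\le C\ln L$, which gives convergence in mean. ∎

At $\beta_c$ the estimate $\mathbb EY_2(L)=L^{-1+o(1)}$ cannot be improved to $\mathbb EY_2(L)\asymp L^{-1}$. To see this, let $\nu_k=w_{k-1}*g_1$. By [12, Lemma 3.1],

$$|\nu_k|_2^2\le -C\,\mathbb E[\ln(W_k/W_{k-1})\mid\mathcal F_{k-1}].$$

The Cauchy–Schwarz and Jensen inequalities give $\mathbb E[Y_2(k)\mid\mathcal F_{k-1}]\le C|\nu_k|_2^2$. Lemma 1 then shows that $\sum_k\mathbb EY_2(k)<\infty$.

## IV. Results for the singularity spectrum $f(\alpha)$

Set

$$f(\alpha)=\min\big(p\alpha-\kappa,\ \tfrac d2\big),\qquad\alpha_{\min}=\frac\kappa p=\frac d2\Big(1-\frac1p\Big).$$

**Theorem 2.**

1. *For every $\alpha>0$, $\mathbb EN_L(\alpha)=L^{f(\alpha)+o(1)}$.*
2. *For $\alpha>\alpha_{\min}$, $\ln N_L(\alpha)/\ln L\to f(\alpha)$ in probability.*
3. *For $0<\alpha<\alpha_{\min}$, $\mathbb P(w_L^{\max}\ge L^{-\alpha})=L^{f(\alpha)+o(1)}$.*

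*Consequently $\ln w_L^{\max}/\ln L\to-\alpha_{\min}$ in probability.*

The lower bounds come from many independent attempts to build a peak in the last $O(\ln L)$ layers. Junk used such attempts in [13] to study averaged partition functions. The restart argument in the next lemma comes from [4].

**Lemma 2.** *Let $\epsilon>0$. For all large $u$ there are a time $t\le C\ln u$ and a site $z$ such that $\mathbb P(Z_t(z)\ge u)\ge u^{-p-\epsilon}$.*

*Proof.* By (A), there are $v>1$ and $M$ such that

$$\mathbb P\Big(\max_{k\le M,\,x}Z_k(x)\ge v\Big)\ge v^{-p-\epsilon/2}.$$

Restart from a site where $v$ is first reached, and repeat. By the strong Markov property, the level $v^j$ is reached by time $jM$ with probability at least $v^{-j(p+\epsilon/2)}$. Take $j=\lceil\ln u/\ln v\rceil$ and choose the best of the $O((\ln u)^{d+1})$ possible pairs $(t,z)$. ∎

*Proof of Theorem 2.* We have $N_L(\alpha)\le L^{\alpha r}Y_r(L)$. All the upper bounds follow from (2), with $r\uparrow p$ or $r\downarrow0$.

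For the lower bounds it suffices, by monotonicity, to treat $\alpha<d/2$. Fix a small $\epsilon<\alpha$. Take $(t,z)$ from Lemma 2 with $u=L^{d/2-\alpha+\epsilon}$, and put $L'=L-t$.

*Step 1: starting points.* Let $\mathcal A=\{y:w_{L'}(y)\ge L^{-d/2-\epsilon/2}\}$. By (1), the mean weight outside the ball of radius $\sqrt L\ln L$ tends to zero. Inside that ball, the sites not in $\mathcal A$ carry a weight at most $CL^{-\epsilon/2}(\ln L)^d$. So for fixed $r\in(1,p)$, with probability tending to one,

$$\tfrac12\le w_{L'}(\mathcal A)\le(\#\mathcal A)^{1-1/r}\,Y_r(L')^{1/r}.$$

By (2), $\#\mathcal A\ge L^{d/2-\epsilon}$ with probability tending to one.

We condition on $\mathcal F_{L'}$ and work on this event. Select $\lceil L^{d/2-2\epsilon}\rceil$ sites $y\in\mathcal A$ at mutual distances larger than $4t$. The events

$$G_y=\{Z_{L',L}(y,y+z)\ge u\}$$

are independent. The number of them that occur is binomial, with mean $\lambda\ge L^{f(\alpha)-C\epsilon}$. On $G_y$,

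$$Z_L(y+z)\ge bW_{L'},\qquad b=L^{-\alpha+\epsilon/2}\le 1.$$

*Step 2: typical samples.* If $f(\alpha)>C\epsilon$, at least $\lambda/2$ of the events occur with probability tending to one. By Markov's inequality, $W_L\le W_{L'}\ln L$ with probability tending to one. Then $N_L(\alpha)\ge\lambda/2$. This proves item 2.

*Step 3: rare samples.* Here $W_L$ must be controlled on the event $G_y$. Let $B_y$ be the ball of radius $2t$ around $y$. After time $L'$, paths that end outside $B_y$ avoid the variables on which $G_y$ depends. So $Z_L(B_y^c)$ is independent of $G_y$, and its conditional mean is at most $W_{L'}$. The event

$$G'_y=G_y\cap\{Z_L(B_y^c)\le2W_{L'}\}$$

therefore has at least half the probability of $G_y$.

On $G'_y$ we have $w_L(B_y)\ge b/(b+2)$. Since $\#B_y\le C(\ln L)^d$, some site of $B_y$ has weight at least $L^{-\alpha}$. The balls are disjoint, so $N_L(\alpha)\ge N':=\sum_y1_{G'_y}$.

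Now $N'$ has mean at least $\lambda/2$ and second moment at most $\lambda+\lambda^2$. Hence $N'\ge1$ with probability at least $\min(1,\lambda)/8$. Letting $\epsilon\to0$ proves items 1 and 3. ∎

## V. Results for the probability distributions

### A. Tail exponent and limit law

For $q>p$ put $x_q=p/q<1$. The first statement includes the critical point.

**Theorem 3.** *For $q>p$ and $0<z<\tau(q)$,*

$$\mathbb P\big(Y_q(L)\ge L^zY_q^{typ}(L)\big)=L^{-zx_q+o(1)}.$$

*Proof.* For $1\le r<p$ we have $w_L^{\max}\le|w_L|_q\le|w_L|_r$. By (2) and item 3 of Theorem 2, $\mathbb P(|w_L|_q\ge L^{-\alpha})=L^{f(\alpha)+o(1)}$ for $0<\alpha<\alpha_{\min}$. Take $\alpha=\alpha_{\min}-z/q$, and use Theorem 1 and the continuity of $f$. ∎

Away from the critical point we can say much more. Let $\gamma_E$ be Euler's constant.

**Theorem 4.** *Let $\beta<\beta_c$ and $q>p$.*

1. *One has $Y_q^{typ}(L)\asymp L^{-\tau(q)}$ and $\mathbb EY_q(L)\asymp L^{-\kappa}$. Uniformly in $1\le y\le cL^{\tau(q)}$,*
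$$\mathbb P\big(Y_q(L)>y\,Y_q^{typ}(L)\big)\asymp y^{-x_q}.$$
2. *The ratio $Y_q/Y_q^{typ}$ converges in law to a one-sided stable variable: for $z\ge0$,*
$$\lim_{L\to\infty}\mathbb E\,e^{-zY_q(L)/Y_q^{typ}(L)}=\exp\big(-e^{-\gamma_E(1-x_q)}\,z^{x_q}\big).$$
3. *The typical largest weight $w_L^{typ}=e^{\mathbb E\ln w_L^{\max}}$ is of order $L^{-\alpha_{\min}}$, and for $y>0$,*
$$\lim_{L\to\infty}\mathbb P\big(w_L^{\max}\le y\,w_L^{typ}\big)=\exp\big(-e^{-\gamma_E}y^{-p}\big).$$
4. *At the threshold, $Y_p(L)/(L^{-\kappa}\ln L)$ is tight in $(0,\infty)$.*

The rest of this section proves Theorem 4. We follow the block method for dependent heavy-tailed sums of Davis and Hsing [14]. That method needs two inputs: peaks must be isolated, and their tail must be regularly varying. These are Lemmas 4 and 5.

Since $p>1+2/d$, we can fix $s\in(1+2/d,\min(p,2))$. Set

$$\delta=\frac{\frac d2(s-1)-1}{s}>0,\qquad A=(d+1)(p+1),\qquad m=\lfloor L^{1/(2pA)}\rfloor,$$

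$$a_L=L^{-\kappa/p},\qquad u_L=L^{d/2}a_L=L^{d/(2p)},\qquad I_L=[L^{1/p},L^{d/2}].$$

Note that $m^A\le\sqrt u$ for $u\in I_L$. Below, $r$ always lies in $[s,p)$. We allow $q=\infty$, so that item 3 is proved along with items 1 and 2.

### B. Reduction to a field of finite range

Define

$$U(x)=\sum_yZ_{L-m,L}(y,x),\qquad V(x)=g_L(x)U(x),\qquad R=W_m/W_L .$$

The field $U$ is stationary. The variable $U(x)$ depends only on the $\omega_{k,y}$ with $k>L-m$ and $|y-x|\le L-k$. By time reversal it has the law of $\xi W_{m-1}$, with independent factors. Hence (A) gives $\mathbb P(U(x)>u)\le Cu^{-p}$ for all $u>0$.

For deterministic weights $h(x)\ge0$, $q>p$ and $a>0$, it follows that

$$\mathbb P(|hU|_q>a)\le Ca^{-p}\sum_xh(x)^p.\tag{3}$$

Indeed, use a union bound for the terms $h(x)U(x)>a$, and Markov's inequality for the sum of the $q$-th powers of the other terms. We also note that $\sum_xg_L(x)^p\asymp L^{-\kappa}$, and that $R\to1$ almost surely.

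As in [6,7], we average out the middle layers. We need a polynomial gain whose exponent does not vanish as $r\uparrow p$.

**Lemma 3.** *Write $w_L=RV+e$. There is $\eta>0$ such that for all $q\ge p$ and $0<a\le1$,*

$$\mathbb P(|e|_q>a)\le CL^{-\kappa-\eta}a^{-p}.$$

*Proof.* Let $Z^\circ(x)$ be the average of $Z_L(x)$ over the layers $m<k\le L-m$. Reveal these layers in chronological order, one site at a time. The martingale increments are

$$\frac{Z_k(y)}{\xi_{k,y}}\,(\xi_{k,y}-1)\,J_k(y),$$

where $J_k(y)$ is the conditional mean of $Z_{k,L}(y,x)$ given the last $m$ layers. The three factors are independent. By (D) and (B),

$$\begin{aligned}\|Z_L(x)-Z^\circ(x)\|_r^s&\le C\sum_{m<k\le L-m}\ \sum_y\|Z_k(y)\|_r^s\,\|Z_{L-k}(x-y)\|_r^s\\&\le CL^{-ds/2}\sum_{k\ge m}k^{-\frac d2(s-1)}\le C\big(L^{-d/2}m^{-\delta}\big)^s .\end{aligned}$$

In the second line, the longer of the two pieces is bounded uniformly and the shorter one is summed over $y$.

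Next,

$$Z^\circ(x)=\sum_{y,z}Z_m(y)\,g_{L-2m}(z-y)\,Z_{L-m,L}(z,x).$$

In every nonzero term, $|y|\le m$, $|z-x|\le m$, and $z-y$ has the parity of $x$. The local central limit theorem gives $|g_{L-2m}(z-y)-g_L(x)|\le CmL^{-(d+1)/2}$. Therefore

$$\|Z_L(x)-W_mV(x)\|_r\le CL^{-d/2-4\eta},$$

with an exponent $\eta>0$ that does not depend on $r$.

By (B), the same norm is also at most $CL^{-d/2}e^{-|x|^2/(CL)}$. Take the geometric mean of the two bounds. Then divide by $W_L$, using Lemma 1 and Hölder's inequality with a slightly larger $r$. Summing over $x$ yields

$$\mathbb E|e|_r^r\le CL^{-\frac d2(r-1)-2\eta}.$$

Choose $r$ with $\frac d2(p-r)\le\eta$. The lemma follows from $|e|_q\le|e|_r$ and $a^{-r}\le a^{-p}$. ∎

### C. Peaks are isolated

**Lemma 4.** *There is a constant $K$ such that, for all $u\in I_L$, the event*

$$E_x=\Big\{U(x)>u,\ \sum_{|x'-x|\le2m}U(x')\le Ku\Big\}$$

*has probability at least $cu^{-p}$.*

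*Proof.* We may take $x=0$.

*Step 1: one site.* By (D) and (B), $\|W_\infty-W_{m-1}\|_r\le Cm^{-\delta}$. Hence

$$\mathbb P(W_{m-1}>u)\ge\mathbb P(W_\infty>2u)-Cu^{-r}m^{-\delta r}.$$

For $r$ close to $p$, the last term is $o(u^{-p})$ uniformly in $u\le L^{d/2}$. Since $\mathbb P(\xi\ge1)>0$, (A) gives

$$\mathbb P(U(0)>u)\ge c_0u^{-p}\qquad(1\le u\le L^{d/2}).\tag{4}$$

*Step 2: the background $t$ layers earlier.* Fix $r$ with $A(p-r)\le\delta(p-1)$, and let $1\le t\le m$. By (B), there is a finitely supported probability vector $\phi$ with $\max\phi\le Ct^{-d/2}$ and $\|Z_{L-t,L}(y,0)\|_r\le C\phi(y)$. Put

$$S=\sum_{z,y}Z_{L-m,L-t}(z,y)\,\phi(y).$$

Minkowski's inequality, applied conditionally, gives

$$\mathbb P(U(0)>u\mid\mathcal F_{L-t})\le C(S/u)^r.\tag{5}$$

We claim that

$$\mathbb P(S>v)\le Ct^{-\delta p}v^{-p}\qquad(v\ge2).\tag{6}$$

To prove this, use the martingale expansion

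$$S-1=\sum_{L-m<k\le L-t}\ \sum_yh_{k,y}\,(\xi_{k,y}-1)\,U^-_{k,y},$$

where $h_{k,\cdot}=\phi*g_{L-t-k}$ and $U^-_{k,y}=\sum_zZ_{L-m,k}(z,y)/\xi_{k,y}$.

Each $h_{k,\cdot}$ is a probability vector bounded by $C(L-k)^{-d/2}$. So $\sigma:=(\sum_{k,y} h_{k,y}^s)^{1/s}\le Ct^{-\delta}$. Each $U^-_{k,y}$ is $\mathcal F_{k-1}$-measurable and has the law of some $W_j$. By (A), for any $b>0$,

$$\mathbb E[(U^-)^{2p};U^-\le b]\le Cb^p,\qquad\mathbb E[(U^-)^s;U^->b]\le Cb^{s-p}.$$

Split the martingale according to whether $U^-\le b$. Apply (D) to the two parts, with moments of order $2p$ and $s$ respectively:

$$\mathbb P(|S-1|>v/2)\le C(\sigma/v)^{2p}b^p+C(\sigma/v)^sb^{s-p}.$$

The choice $b=v/\sigma$ proves (6). For $t=m$ one has $S=1$ and there is nothing to prove.

*Step 3: shells.* Let $\Sigma_t=\sum_{2t\le|x|<4t}U(x)$. Given $\mathcal F_{L-t}$, it is independent of $U(0)$. Put $v=ut^{-A}$, which is at least $2$. By (5) and (6),

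$$\mathbb P(U(0)>u,\ S>v)\le Cu^{-r}t^{-\delta p}v^{r-p}\le Ct^{-\delta}u^{-p}.$$

By (5), conditional independence and a union bound over the shell,

$$\mathbb P(U(0)>u,\ S\le v,\ \Sigma_t>u/t)\le Ct^{-A}\cdot t^d\,(t^{d+1}/u)^p=Ct^{-1}u^{-p}.$$

Sum these bounds over the powers of two $t\in[t_0,m]$, where $t_0$ is itself a power of two. For $t_0$ large, the sum is at most $c_0u^{-p}/4$. On the rest of the event $\{U(0)>u\}$, the sites with $2t_0\le|x|\le2m$ contribute at most $2u$ in total.

Finally, choose $K$ so large that $\mathbb P(\sum_{|x|<2t_0}U(x)>(K-2)u)\le c_0u^{-p}/4$. Together with (4), this gives $\mathbb P(E_0)\ge c_0u^{-p}/2$. ∎

For a finite set of sites $\Lambda$, let $N=\sum_{x\in\Lambda}1_{E_x}$. Its mean is $\lambda\asymp\#\Lambda\,u^{-p}$. To bound its variance we distinguish three kinds of pairs $(x,x')$.

- On $E_x$, at most $K$ events $E_{x'}$ with $|x'-x|\le2m$ occur. These pairs contribute at most $K\lambda$.
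- For $2m<|x'-x|\le6m$, the variables $U(x)$ and $U(x')$ are independent. These pairs contribute at most $C\#\Lambda\,m^du^{-2p}\le C\lambda$.
- For larger distances, $E_x$ and $E_{x'}$ are independent.

Therefore

$$\operatorname{Var}N\le C\lambda,\qquad\mathbb P(N\ge1)\ge c\min(1,\lambda),\qquad\mathbb P(N=0)\le C/\lambda.\tag{7}$$

### D. Tails and typical values

**Upper bound.** Given $\mathcal F_m$, both $|V|_q$ and $1/R$ are increasing functions of the remaining variables, and $V$ is independent of $\mathcal F_m$. Harris' inequality and (3) give

$$\begin{aligned}\mathbb P(R|V|_q>a)&\le\mathbb P(|V|_q>a)+\sum_{j\ge0}\mathbb P(R\ge2^j)\,\mathbb P(|V|_q>2^{-j-1}a)\\&\le CL^{-\kappa}a^{-p}.\end{aligned}$$

The series converges because $R$ has bounded moments of all orders. Indeed, $1/R$ is a convex combination of copies of $W_{L-m}$, so Jensen's inequality and Lemma 1 apply. With Lemma 3 and $|w_L|_q\le1$, we obtain

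$$\mathbb P(|w_L|_q>a)\le CL^{-\kappa}a^{-p}\qquad(a>0).\tag{8}$$

**Lower bound.** Let $\Lambda$ be the set of sites with $|x|\le\sqrt L$ and the parity of $L$. On $\Lambda$ we have $g_L\ge cL^{-d/2}$. Take $u=bL^{d/2}$ with $a_L\le b\le1$, so that $\lambda\asymp L^{-\kappa}b^{-p}\le 1$.

We first show that $\mathbb E[W_L;E_x]\le C\,\mathbb P(E_x)$. Let $B$ be the ball of radius $2m$ around $x$.

- Given the last $m$ layers, the mean of $Z_L(B)$ is at most $CL^{-d/2}\sum_{x'\in B}U(x')$. On $E_x$ this is at most $CK$.
- The variable $Z_L(B^c)$ is independent of $U(x)$ and has mean at most one. So $\mathbb E[Z_L(B^c);E_x]\le\mathbb P(U(x)>u)\le C\,\mathbb P(E_x)$.

Moreover, $W_m$ is independent of $E_x$ and $1/W_m$ is tight. Hence, for a small constant $c_1$, the event $E_x\cap\{R\ge c_1\}$ has at least half the probability of $E_x$.

The number of these events that occur in $\Lambda$ has mean at least $\lambda/2$. By (7), its second moment is at most $C\lambda$. So with probability at least $c\lambda$ one of them occurs, and then $R|V|_\infty\ge cb$. By Lemma 3 the error $e$ does not affect this bound, and

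$$\mathbb P(w_L^{\max}>a)\ge cL^{-\kappa}a^{-p}\qquad(a_L\le a\le c).\tag{9}$$

**Typical values.** Apply (7) to the same $\Lambda$ with $u=\epsilon u_L$. This gives $\mathbb P(|V|_\infty\le c\epsilon a_L)\le C\epsilon^p$. Recall that $R\to1$, and that $|e|_q/a_L\to0$ in probability by Lemma 3. With (8), it follows that

$$X_L=\ln(|w_L|_q/a_L)$$

is tight.

The sequence $X_L$ is also uniformly integrable. Its upper tail is exponential by (8). For the lower tail, write $X_L=\ln(|Z_L|_q/a_L)-\ln W_L$. The first term is tight and convex in $\omega$, so Lemma 1 applies to it. For the second term, $\mathbb P(\ln W_L>t)\le e^{-t}$.

Thus $\mathbb EX_L=O(1)$, which gives the orders of $Y_q^{typ}$ and $w_L^{typ}$. Estimates (8) and (9) then give the tail in item 1. Integrating them against $qa^{q-1}\,da$ gives $\mathbb EY_q\asymp L^{-\kappa}$.

### E. Convergence in law

Let $\ell=2m^2$, and tile the lattice by the cubes $\ell j+[0,\ell)^d$, $j\in\mathbb Z^d$. In each cube, keep the sites that have the parity of $L$ and lie at distance more than $m$ from its complement. Let $M_j$ be the $\ell^q$ norm of $U$ on these sites.

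The $M_j$ are independent and identically distributed. For $u\in I_L$ we have $\ell^du^{-p}\le Cu^{-1/2}$, so (3) and (7) give

$$\mathbb P(M_0>u)\asymp\ell^du^{-p}\qquad(u\in I_L).\tag{10}$$

The upper bound in (10) holds for all $u>0$.

Two-sided bounds alone do not determine a limit law, since the tail could oscillate. Gaussian convexity excludes this.

**Lemma 5.** *Locally uniformly in $v>0$,*

$$\frac{\mathbb P(M_0>vu_L)}{\mathbb P(M_0>u_L)}\to v^{-p}.$$

*Proof.* Let $H(t)=-\ln\mathbb P(\ln M_0>t)$. By (C), $H=G\circ\psi$, where $\psi$ is concave and $G(z)=-\ln(1-\Phi(z))$. As $z\to\infty$, $G(z)\sim z^2/2$ and $G'(z)\sim z$.

Put $t_L=\ln u_L$ and $h=\sqrt{\ln L}$. On the window $|t-t_L|\le2h$, estimate (10) gives

$$H(t)=pt-d\ln\ell+O(1),\qquad H(t_L)\asymp\ln L .$$

So $\psi(t)\sim z_L:=\psi(t_L)\to\infty$, uniformly on the window. By the mean value theorem for $G$,

$$H(t')-H(t)=(1+o(1))\,z_L\,\big(\psi(t')-\psi(t)\big)\tag{11}$$

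uniformly for $t<t'$ in the window.

Apply (11) to the intervals $[t_L-2h,t_L-h]$ and $[t_L+h,t_L+2h]$. On each, $H$ increases by $ph+O(1)$. The chord of $\psi$ therefore has slope $(p+o(1))/z_L$ on both.

By concavity, the slope of every chord inside $[t_L-h,t_L+h]$ lies between these two slopes. Using (11) again, $H(t_L+\ln v)-H(t_L)\to p\ln v$. ∎

Fix $\rho>0$, and keep only the cubes with $|\ell j|\le\rho\sqrt L$. The discarded sites, including the corridors between cubes, carry a fraction of $\sum_xg_L(x)^p$ that vanishes as $L\to\infty$ and then $\rho\to\infty$. By (3), their contribution to $|V|_q/a_L$ vanishes in probability in the same limit.

On the retained sites of cube $j$, the local central limit theorem gives, uniformly,

$$g_L(x)\sim L^{-d/2}\,\bar g(\ell j/\sqrt L),\qquad\bar g(z)=2\Big(\frac d{2\pi}\Big)^{d/2}e^{-\frac d2\sum_iz_i^2}.$$

It remains to study the $\ell^q$ norm of the independent variables

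$$\chi_j=\bar g(\ell j/\sqrt L)\,M_j/u_L .$$

By (10), the numbers $L^{d/2}\ell^{-d}\,\mathbb P(M_0>u_L)$ are bounded above and away from zero. Pass to a subsequence along which they converge to some $\lambda_0$. Lemma 5 and a Riemann sum give, for every $v>0$,

$$\sum_j\mathbb P(\chi_j>v)\to\lambda_0\,v^{-p}\int_{|z|\le\rho}\bar g(z)^p\,dz .$$

Each term of the sum tends to zero uniformly. Hence the points $\chi_j$ converge to a Poisson process on $(0,\infty]$. For finite $q$, the small points are negligible, because the upper bound in (10) gives

$$\sum_j\mathbb E[\chi_j^q;\chi_j\le\epsilon]\le C\epsilon^{q-p}.$$

Now let $\rho\to\infty$, and use Lemma 3 and $R\to1$. Along the subsequence, $|w_L|_q/a_L$ converges in law to the $\ell^q$ norm of a Poisson process with a mean number $\lambda_1v^{-p}$ of points above $v$, where $0<\lambda_1<\infty$.

For finite $q$, the $q$-th power of this norm has a Laplace transform of the form $\exp(-c\,z^{x_q})$. For $q=\infty$, the norm has distribution function $\exp(-\lambda_1y^{-p})$.

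By uniform integrability, $\mathbb EX_L$ converges to the logarithmic mean of the limit. Dividing by the typical value therefore fixes the scale of the limit by making its logarithmic mean zero. In the stable case this mean is

$$\int_0^\infty\big(e^{-z}-e^{-cz^{x_q}}\big)\frac{dz}z=\frac{\ln c+\gamma_E(1-x_q)}{x_q}.$$

For $q=\infty$ it is $(\ln\lambda_1+\gamma_E)/p$. Setting these to zero gives the laws in items 2 and 3. They do not depend on the subsequence, so the full sequence converges.

### F. The threshold $q=p$

By (3), $|V|_\infty\le1$ with probability tending to one. The tail bound on $U$ gives

$$\sum_x\mathbb E[V(x)^p;V(x)\le1]\le C\sum_xg_L(x)^p\big(1+|\ln g_L(x)|\big)\le CL^{-\kappa}\ln L .$$

Conversely, take $\Lambda$ as in Section V.D. By (4), the sum $\sum_{x\in\Lambda}\min(U(x),m)^p$ has mean at least $c\,\#\Lambda\ln m$. Its variance is at most $C\,\#\Lambda\,m^{d+2p}=o((\#\Lambda)^2)$. So $|V|_p^p\ge cL^{-\kappa}\ln L$ with probability tending to one.

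Lemma 3 and $R\to1$ transfer both bounds to $Y_p(L)$. This proves item 4 and completes the proof of Theorem 4. ∎

## VI. Comparison with finite-size data in dimension 1+3

Write $D(q)=\tau(q)/(q-1)$ and $\tilde D(q)=\tilde\tau(q)/(q-1)$, and let $q_c$ be the order above which they differ. The simulations of [1] were run at $T_2$, with $L\le96$. The comparison below assumes that bond and site disorder have the same exponents at $T_2$.

| | Measured in [1] | Exact at $T_2$ ($p=2$) | Exact at $T_c$ ($p=5/3$) |
|---|---|---|---|
| $q_c$ | about 2 | 2 | 5/3 |
| $\alpha_{\min}$ | 0.77 | 3/4 | 3/5 |
| $D(1)$ | 1.5 | 3/2 | 3/2 |
| $D(2)$ | 1.3 | 3/2, with a factor $\ln L$ | 6/5 |
| $D(3)$ | 1.1 | 9/8 | 9/10 |
| $D(10)$ | 0.9 | 5/6 | 2/3 |
| $\tilde D(3)$ | 0.9 | 3/4 | 1/2 |
| $\tilde D(10)$ | 0.3 | 1/6 | 1/9 |

The typical exponents of [1] are close to those of $p=2$. The low value of $D(2)$ is consistent with item 4 of Theorem 4, since $L^{-3/2}\ln L$ has the local exponent $3/2-1/\ln L\approx1.28$ at $L=96$. The averaged exponents agree less well, plausibly because they are governed by rare samples.

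The theorems also change the interpretation of these data in three ways.

- A scale-invariant distribution of $Y_q$ does not locate the transition. It occurs at every finite $T>T_c$ once $q>p$.
- The delocalized phase is not monofractal. Its spectrum has two linear branches, which meet at $q=p$.
- The function $f(\alpha)$ saturates at $d/2$, not at $d$. All but $L^{d/2+o(1)}$ of the accessible sites have a weight below any given power of $L$.

## VII. Conclusion

For all $T\ge T_c$, the multifractal spectrum of the end-point weights is determined by the single exponent $p$. We have obtained the typical and averaged exponents, the singularity spectrum, and the tail exponent $x_q=p/q$. At the transition they depend only on the dimension. For $T>T_c$ and $q>p$, the distribution of $Y_q/Y_q^{typ}$ converges to an explicit stable law, and the largest weight has a Fréchet limit.

The exact order of $Y_q$ and its limit law at $T_c$ are not settled here. The proof of Theorem 4 uses the summability of $k^{-\frac d2(s-1)}$ for some $s<p$, which fails exactly at $T_c$. Section III shows that the pure power law for $\mathbb EY_2$ does fail there.
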